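\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Lb}{\overline{\mathcal{L}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uz}{\underline{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
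\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Acyclic models for the $\Ai$-structure on enriched Morse complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clivio and Riegel proved that the enriched Morse complex of a fibration with an associative fibrewise product is a shifted $\Ai$-algebra. Its operations are given by gradient trees and extend the generalised Chas--Sullivan product. We give a short proof of this theorem over the integers. The fibres are replaced by explicit spaces of sections, on which paths act by homomorphisms. A single homology computation then yields the higher operations and identifies the product. The formula in terms of gradient trees follows from one local model for the breaking of an edge.
\end{abstract}

\section{Introduction}

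Let $\pi\colon E\to X$ be a fibration over a closed oriented $n$-manifold, with an associative fibrewise product $\mu\colon E\times_XE\to E$. Intersecting in the base and multiplying in the fibres defines a product of degree $-n$ on $H_*(E)$ \cite{GS08}. For the free loop space it is the Chas--Sullivan product \cite{CS99}.

Barraud, Damian, Humili\`ere and Oancea \cite{BDHO25} compute $H_*(E)$ from a Morse function on $X$. Their complex $C_*(X,C_*(F))$ is the sum of the shifted chain complexes of the fibres $F_x$ over the critical points, with a differential twisted by transport along trajectories. Riegel \cite{Rie24} described the product in this complex. Clivio and Riegel then extended it to an $\Ai$-structure \cite[Theorem 8.9]{CR26}; they attribute the case of $\Z/2\Z$ coefficients to Riegel's thesis. We give a new proof of their theorem.

\begin{theorem}[Propositions \ref{prop:exist}, \ref{prop:CS} and \ref{prop:trees}]\label{thm:A}
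Let $\pi\colon E\to X$ be a fibration with an associative fibrewise product $\mu$ and a transitive lifting function $\Phi$. There are spaces $\Ft_x$ on which paths act, and homotopy equivalences $\rho_x\colon F_x\to\Ft_x$ commuting with transport, such that the following hold.
\begin{enumerate}
\item[(i)] The complex $C_*(X,C_*(\Ft))\simeq C_*(E)$ is a shifted $\Ai$-algebra whose binary operation is a chain-level model of the generalised Chas--Sullivan product.
\item[(ii)] For generic admissible perturbation data, the moduli spaces $\Tb(\ux;y)$ of perturbed gradient trees have a strict operad action $\mu_\Phi$ on the spaces $\Ft_x$. They carry fundamental chains $t_{\ux,y}$ such that the $k$-ary operation in \textup{(i)} can be taken to be
\[
(x_1\otimes\alpha_1)\otimes\dots\otimes(x_k\otimes\alpha_k)\longmapsto
\sum_y\pm\, y\otimes(\mu_\Phi)_*(t_{\ux,y})(\alpha_1\times\dots\times\alpha_k),
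\]
with the Koszul sign \eqref{eq:action}.
\end{enumerate}
\end{theorem}

As in \cite{CR26}, the free loop space is the main application.

\begin{corollary}[Example \ref{ex:loops}]\label{cor:B}
The complex $C_{n+*}(X,C_*(\Omega X))$ is an $\Ai$-algebra whose product induces the Chas--Sullivan product.
\end{corollary}

\subsection{Sections and acyclic models}

The proof in \cite{CR26} rectifies an action of a Boardman--Vogt resolution by means of a Quillen equivalence. It then maps a suspended coloured $\Ai$-operad to an operad of trees, which takes a long computation of orientations. Finally it identifies the product through K\"unneth maps, shriek maps and $\Ai$-morphisms of modules. We replace these steps by three observations.

First, let $\Ft_x$ be the space of sections of $E$ over the space of paths starting at $x$. Sections multiply pointwise and paths act by precomposition, so the two structures commute strictly. This is our model for the replacement fibre, which \cite{CR26} obtains from an abstract existence theorem. No Boardman--Vogt resolution is needed.

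Second, consider the complex of all $k$-ary operations that transport along chains of paths and then multiply. Since based path spaces are contractible, this complex has the homology of $X$, shifted so that the fundamental class lies in degree zero (Proposition \ref{prop:key}). There is therefore no obstruction to constructing the higher operations. Moreover, a binary operation of this kind is determined up to homotopy by its value on $[X]\otimes[X]$ for the trivial fibration. This proves part (i) without using trees.

Third, near a broken tree one rescales the stable coordinate at the breaking point. This gives the same orientation formula for all types of breaking, and part (ii) follows.

\subsection{Earlier work}

We use no result of \cite{CR26}, but we take two constructions from it: the evaluation of trees to tuples of paths, and the twisted operad of Section \ref{sec:operad}, which is the Morse tree operad of \cite{CR26} with paths in place of trees. Representing chains and the Fibration Theorem are due to \cite{BC07,BDHO25}. Part (ii) relies, as does \cite{CR26}, on the compactified moduli spaces of Abouzaid \cite{Abo11} and Mazuir \cite{Maz21}. Orientations of such spaces are studied in those papers and in \cite{Mes16}.

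Our spaces of sections are an instance of the standard coinduction construction, and our existence proof is the method of acyclic models \cite{EM53}. The idea of treating the loop product as a cup product with coefficients in the fibre, through Poincar\'e duality, appears in work of Klein \cite{Kle06} and Malm \cite{Mal11}. Miller \cite{Mil10} constructed rational $\Ai$-models of the loop product on twisted tensor products. F\'elix and Thomas \cite{FT09} characterised the shriek map of the diagonal as the generator of an Ext group; our identification of the product is a path-space counterpart of that idea.

\subsection{Structure of this paper}

Section \ref{sec:morse} sets up the Morse complex and replaces the fibres. Section \ref{sec:operad} introduces path operations and computes their homology. Section \ref{sec:product} constructs the $\Ai$-structure and identifies its product. Section \ref{sec:trees} treats gradient trees and completes the proof of Theorem \ref{thm:A}, using an orientation lemma proved in Appendix \ref{app:or}.

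\subsection{Conventions}

We fix a Morse--Smale pair $(f,\xi)$ on $X$ in the sense of \cite{AD14}, so $f$ decreases along $\xi$ and $\xi$ is linear in Morse charts. A critical point $x$ has index $|x|$ and coindex $\|x\|=n-|x|$. We call it a \emph{maximum} if $\|x\|=0$. For $\ux=(x_1,\dots,x_k)$ we put $\|\ux\|=\sum_j\|x_j\|$.

Spaces are compactly generated. We write $\Pa_{B\to C}$ for the space of Moore paths in $X$ from $B$ to $C$, and $\gamma\cdot\lambda$ for $\gamma$ followed by $\lambda$. Paths may be taken continuous, or piecewise smooth as in \cite{CR26}; the arguments are the same. We abbreviate $\mu(a,b)$ to $ab$ and $\Phi(a,\gamma)$ to $a\cdot\gamma$. That $\Phi$ is a \emph{transitive lifting function} means that $a\cdot\gamma$ lies over the endpoint $\ev_1(\gamma)$, that paths of length zero act trivially, and that $(a\cdot\gamma)\cdot\lambda=a\cdot(\gamma\cdot\lambda)$.

Chains are normalised singular chains over $\Z$ with the shuffle product $\times$. We prefer them to cubical chains because $\times$ is strictly associative and graded commutative. Graded symbols follow the Koszul rule. Juxtaposition of orientations denotes their direct sum, and boundaries are oriented with the outward normal first.

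\section{Enriched Morse complexes}\label{sec:morse}

This section recalls the Morse-theoretic input and constructs the spaces $\Ft_x$.

\subsection{Representing chains}

We use the following standard facts \cite[\S\S3.2, 4.9]{AD14}, \cite[\S5.2]{BDHO25}. The spaces $\Lb(x,y)$ of broken trajectories are compact manifolds with faces $\Lb(x,z)\times\Lb(z,y)$. The compactified unstable manifolds $\Wb^u(x)$ are discs with faces $\Lb(x,y)\times\Wb^u(y)$, and they are the cells of a CW structure on $X$. The same holds for the stable manifolds $\Wb^s(y)$, with faces $\Wb^s(x)\times\Lb(x,y)$. Parametrising trajectories by the values of $f$ gives maps $\Gamma$ from these three kinds of spaces to $\Pa_{x\to y}$, $\Pa_{x\to X}$ and $\Pa_{X\to y}$. They send breaking to concatenation.

Orient each $W^u(x)$. Reversing an orientation only changes the sign of a generator, so we may assume $[W^u(x)]=[X]$ for the maxima. Let $o_x$ be the orientation of $W^s(x)$ with $o_x[W^u(x)]=[X]$. The orientation rule of \cite{BDHO25} is
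\begin{equation}\label{eq:orL}
[W^u(x)]=[\mathcal L(x,y)]\,(-\xi)\,[W^u(y)],
\qquad\text{equivalently}\qquad
o_y=o_x\,[\mathcal L(x,y)]\,(-\xi).
\end{equation}

A \emph{fundamental chain} of a compact oriented manifold $Z$ is a relative cycle representing $[Z,\partial Z]$. Such chains are built inductively by the following observation.

\begin{lemma}\label{lem:fund}
Let $Z$ be a compact oriented topological manifold. A cycle $b$ in $\partial Z$ with local degree $1$ at a dense set of points is the boundary of a fundamental chain of $Z$.
\end{lemma}

\begin{proof}
The cycle $b$ represents $[\partial Z]$. For any fundamental chain $z$ we thus have $\partial z-b=\partial h$ with $h$ in $\partial Z$. Take $z-h$.
\end{proof}

We fix a representing chain system \cite[Definition 5.2.7]{BDHO25}, that is, fundamental chains $s_{x,y}$ of $\Lb(x,y)$ with
\begin{equation}\label{eq:sxy}
\partial s_{x,y}=\sum_z(-1)^{|x|-|z|}s_{x,z}\times s_{z,y},
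\end{equation}
and we put $m_{x,y}=\Gamma_*s_{x,y}$. The outward normal along a face is $\xi$ for $\Wb^u(x)$ and $-\xi$ for $\Wb^s(y)$. Hence \eqref{eq:orL} and Lemma \ref{lem:fund} give, by induction on the dimension, fundamental chains $s_x$ of $\Wb^u(x)$ and $s^y$ of $\Wb^s(y)$ with
\begin{equation}\label{eq:cells}
\partial s_x=\sum_y(-1)^{|x|-|y|}s_{x,y}\times s_y,
\qquad
\partial s^y=-(-1)^{\|y\|}\sum_x s^x\times s_{x,y}.
\end{equation}
At each step the right-hand side is a cycle by \eqref{eq:sxy}.

Fix a metric on $X$ and a number $\delta>0$ below its injectivity radius. We choose the $s_x$ so that each of their simplices has image of diameter less than $\delta/2$ in $X$. This is possible by the theorem on small simplices, because $s_{x,y}\times s_y$ inherits the property from $s_y$.

\subsection{Path modules}

\begin{defi}
A \emph{path module} $M$ consists of spaces $M_x$, one for each critical point, and maps $M_x\times\Pa_{x\to y}\to M_y$ with $(a\cdot\gamma)\cdot\lambda=a\cdot(\gamma\cdot\lambda)$. It is \emph{multiplicative} if each $M_x$ has an associative product and $(ab)\cdot\gamma=(a\cdot\gamma)(b\cdot\gamma)$.
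\end{defi}

For chains $\beta$ in $\Pa_{x\to y}$ and $\alpha$ in $M_x$, let $\beta(\alpha)$ be the image of $\beta\times\alpha$ in $M_y$. Let $V$ be the free graded group on the critical points, with $x$ in degree $-\|x\|$. We set $A(M)=\bigoplus_x\Z x\otimes C_*(M_x)$ and
\[
d(x\otimes\alpha)=(-1)^{\|x\|}x\otimes\partial\alpha+\sum_y(-1)^{\|x\|\|y\|}y\otimes m_{x,y}(\alpha).
\]
The complex $C_*(X,C_*(M))$ of \cite{CR26} has $x$ in degree $|x|$, and its differential is given by the same formula with indices in place of coindices. The map $x\mapsto(-1)^{n|x|}x$ identifies $A(M)$ with $\Sigma^{-n}C_*(X,C_*(M))$. A \emph{shifted $\Ai$-structure} on $C_*(X,C_*(M))$, that is, an action of the $n$-fold suspension of the $\Ai$-operad, is therefore the same as an $\Ai$-structure on $A(M)$.

The fibres of $E$ form a path module $F$, which need not be multiplicative. We replace it by
\[
\Ft_x=\{\sigma\colon\Pa_{x\to X}\to E\text{ continuous}\mid\pi\circ\sigma=\ev_1\},
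\qquad
(\sigma\sigma')(\gamma)=\sigma(\gamma)\sigma'(\gamma),
\qquad
(\sigma\cdot\lambda)(\gamma)=\sigma(\lambda\cdot\gamma).
\]

\begin{lemma}\label{lem:strict}
The path module $\Ft$ is multiplicative. The maps $\rho_x\colon F_x\to\Ft_x$, $\rho_x(a)(\gamma)=a\cdot\gamma$, commute with transport and are homotopy equivalences, with homotopy inverses that preserve products. In particular, $\rho\colon A(F)\to A(\Ft)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The first claim is immediate from the formulas, and $\rho_y(a\cdot\lambda)=\rho_x(a)\cdot\lambda$ is the transitivity of $\Phi$. Evaluation at the path of length zero preserves products and is a left inverse of $\rho_x$. It is also a right inverse up to the homotopy
\[
H_t(\sigma)(\gamma)=\sigma(\gamma|_{[0,tL]})\cdot\gamma|_{[tL,L]},\qquad\gamma\colon[0,L]\to X .
\]
The last claim follows by filtering by the index.
\end{proof}

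\section{Path operations}\label{sec:operad}

We now collect the operations given by transport and multiplication into two complexes, and compute the homology of both.

\subsection{Operations with values in the Morse complex}

Put $\Pa(\ux;y)=\prod_j\Pa_{x_j\to y}$. Let $\uw$ and $\uz$ be tuples of lengths $p$ and $q$, let $c=w_i$, and let $\ux=\uw\circ_i\uz$ be obtained from $\uw$ by substituting $\uz$ for $c$. Concatenation defines
\[
\circ_i\colon\Pa(\uw;y)\times\Pa(\uz;c)\to\Pa(\ux;y),\qquad
\lambda\circ_i\gamma=(\lambda_1,\dots,\lambda_{i-1},\gamma_1\cdot\lambda_i,\dots,\gamma_q\cdot\lambda_i,\lambda_{i+1},\dots,\lambda_p).
\]
Let $e_{\ux,y}\in\Hom(V^{\otimes k},V)$ send $x_1\otimes\dots\otimes x_k$ to $y$ and the other basis elements to zero. The complexes
\[
\Op(k)=\bigoplus_{\ux,y}\Z e_{\ux,y}\otimes C_*(\Pa(\ux;y)),\qquad k\geq1,
\]
with the tensor differential $\partial$, form a non-symmetric dg operad. We compose both tensor factors, so that
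\begin{equation}\label{eq:comp}
(e_{\uw,y}\otimes\beta)\circ_i(e_{\uz,c}\otimes\beta')
=(-1)^{(\|\uz\|+\|c\|)(\|\uw_{<i}\|+|\beta|)}\,e_{\ux,y}\otimes(\beta\circ_i\beta'),
\end{equation}
where $\uw_{<i}=(w_1,\dots,w_{i-1})$. The composition is zero if $c\neq w_i$.

If $M$ is multiplicative, the maps $\mu_M(\gamma,a_1,\dots,a_k)=(a_1\cdot\gamma_1)\cdots(a_k\cdot\gamma_k)$ are compatible with the $\circ_i$. Thus $\Op$ acts on $A(M)$ by
\begin{equation}\label{eq:action}
(e_{\ux,y}\otimes\beta)(x_1\otimes\alpha_1,\dots,x_k\otimes\alpha_k)
=(-1)^{|\beta|\|\ux\|+\sum_{i<j}|\alpha_i|\|x_j\|}\,y\otimes(\mu_M)_*(\beta\times\alpha_1\times\dots\times\alpha_k).
\end{equation}

Let $m_1=\sum_{x,y}e_{x,y}\otimes m_{x,y}\in\Op(1)_{-1}$, so that $d=\partial+m_1$ on $A(M)$. By \eqref{eq:comp} and the graded commutativity of $\times$,
\begin{equation}\label{eq:unary}
(e_{z,y}\otimes\beta)\circ_1(e_{x,z}\otimes m_{x,z})=(-1)^{|\beta|}e_{x,y}\otimes m_{x,z}\cdot\beta .
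\end{equation}
Hence \eqref{eq:sxy} says that $\partial m_1+m_1\circ_1m_1=0$. We may therefore twist the differential of $\Op$ to
\[
D\theta=\partial\theta+m_1\circ_1\theta-(-1)^{|\theta|}\sum_i\theta\circ_im_1 .
\]
From now on $\Op$ carries the differential $D$. Then \eqref{eq:action} is a map of dg operads $\Op\to\End_{(A(M),d)}$.

\subsection{Operations with values in the total space}

Let $Q(\ux)$ be the space of tuples $(\gamma_1,\dots,\gamma_k)$ of paths that start at $x_1,\dots,x_k$ and have a common endpoint. It fibres over $X$ with fibre $\Pa(\ux;y)$ over $y$, and concatenation is a transitive lifting function. Let $e_{\ux}\in\Hom(V^{\otimes k},\Z)$ be the basis element dual to $x_1\otimes\dots\otimes x_k$. We set
\[
\Qm(k)=\bigoplus_{\ux}\Z e_{\ux}\otimes C_*(Q(\ux)),\qquad
D\theta=\partial\theta-(-1)^{|\theta|}\sum_i\theta\circ_im_1,
\]
with $\circ_i$ as in \eqref{eq:comp}. In arity one, the computation \eqref{eq:unary} gives
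\begin{equation}\label{eq:D1}
D(e_y\otimes\beta)=(-1)^{\|y\|}\Big(e_y\otimes\partial\beta-\sum_xe_x\otimes m_{x,y}\cdot\beta\Big).
\end{equation}

An element $\theta\in\Qm(k)$ defines a map $\theta_E\colon A(F)^{\otimes k}\to C_*(E)$ by formula \eqref{eq:action} without the factor $y$, using the point $(a_1\cdot\gamma_1)\cdots(a_k\cdot\gamma_k)$ of $E$. The assignment $\theta\mapsto\theta_E$ is a chain map. This uses only the transitivity of $\Phi$, and for $k=1$ no product is needed.

By \eqref{eq:cells} and \eqref{eq:D1}, the element
\[
\psi=\sum_xe_x\otimes\Gamma_*s_x\in\Qm(1)_n
\]
is a cycle. Part (a) of the next lemma is the Fibration Theorem \cite[Theorem 7.2.1]{BDHO25}, and part (b) is the same theorem for $-f$. We recall the proof in our conventions.

\begin{lemma}\label{lem:fib}
\textup{(a)} For every fibration $E$ with a transitive lifting function, $\psi_E\colon A(F)\to C_*(E)$ is a quasi-isomorphism of degree $n$.

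\textup{(b)} The subcomplex $R_y=\bigoplus_x\Z e_x\otimes C_*(\Pa_{x\to y})$ of $\Qm(1)$ is a free resolution of $\Z$. Its augmentation sends $e_x\otimes\gamma$ to $1$ for each maximum $x$ and each path $\gamma$.
\end{lemma}

\begin{proof}
(a) Filter $A(F)$ by the index, and $E$ by the preimages of the skeleta of the unstable cell decomposition. The map $(w,a)\mapsto a\cdot\Gamma(w)$ is a fibre homotopy equivalence from $\Wb^u(x)\times F_x$ to the pull-back of $E$ to the disc $\Wb^u(x)$. By excision, the map that $\psi_E$ induces on graded pieces is, up to sign, the sum of the cross products
\[
s_x\times-\colon H_*(F_x)\to H_{|x|+*}\big((\Wb^u(x),\partial\Wb^u(x))\times F_x\big).
\]
These are isomorphisms, and the filtrations are finite.

(b) By \eqref{eq:cells} and \eqref{eq:D1}, the formula $e_x\otimes\beta\mapsto\Gamma_*s^x\cdot\beta$ defines a chain map $R_y\to C_*(\Pa_{X\to y})$. The argument of (a), applied to the stable cells and the fibration $\ev_0\colon\Pa_{X\to y}\to X$, shows that it is a quasi-isomorphism. Finally, $\Pa_{X\to y}$ is contractible, and $s^x$ is a positive point when $x$ is a maximum.
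\end{proof}

\subsection{The homology of path operations}

Let $*$ be the path module of one-point spaces, which belongs to the fibration $E=X$. Then $A(*)$ is the ordinary Morse complex, placed in degrees $-n,\dots,0$. The sum $\one$ of the maxima is a cycle of degree $0$, and $\psi_X(\one)$ represents $[X]$. Evaluation on $\one$ gives chain maps
\[
\varepsilon\colon\Op(k)\to A(*),\quad\theta\mapsto\theta(\one,\dots,\one),
\qquad\qquad
\varepsilon\colon\Qm(k)\to C_*(X),\quad\theta\mapsto\theta_X(\one,\dots,\one).
\]

\begin{prop}\label{prop:key}
Both maps $\varepsilon$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
Filter $\Op(k)$ and $A(*)$ by the index of the output $y$. The cross product maps $\Z y\otimes R_y^{\otimes k}$ to the summand of $y$ in the associated graded complex of $\Op(k)$. This map is a quasi-isomorphism by the Eilenberg--Zilber theorem, as one sees by filtering by $\|\ux\|$. Its composite with $\varepsilon$ is the $k$-th tensor power of the augmentation of $R_y$, which is a quasi-isomorphism by Lemma \ref{lem:fib}(b). This proves the claim for $\Op(k)$.

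Appending the paths of $\psi$ gives a chain map $\Op(k)\to\Qm(k)$, $\theta\mapsto\psi\circ\theta$, of degree $n$. Filter both sides by $\|\ux\|$. On the summand of $\ux$ in the associated graded complex, this map is $\psi_{Q(\ux)}$ up to a shift. So it is a quasi-isomorphism by Lemma \ref{lem:fib}(a). Since $\varepsilon(\psi\circ\theta)=\psi_X(\varepsilon\theta)$ and $\psi_X$ is a quasi-isomorphism, the claim for $\Qm(k)$ follows.
\end{proof}

\section{From path operations to the product}\label{sec:product}

In this section we deduce part (i) of Theorem \ref{thm:A} from Proposition \ref{prop:key}.

\subsection{Product cocycles}

\begin{defi}
A \emph{product cocycle} is a family of elements $m_k\in\Op(k)_{k-2}$, $k\geq2$, such that $\varepsilon(m_2)=\one$ and
\begin{equation}\label{eq:Ainf}
Dm_k=\sum_{\substack{p+q=k+1\\ p,q\geq2}}\ \sum_{i=1}^p(-1)^{i+q(p-i)}m_p\circ_im_q .
\end{equation}
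\end{defi}

Equation \eqref{eq:Ainf} is the differential of the $\Ai$-operad \cite[\S9.2]{LV12}. A product cocycle thus makes $A(M)$ an $\Ai$-algebra for every multiplicative path module $M$, and in particular for $M=\Ft$.

\begin{prop}\label{prop:exist}
Product cocycles exist.
\end{prop}

\begin{proof}
The complex $A(*)$ vanishes in positive degrees. So Proposition \ref{prop:key} gives a cycle $m_2$ with $\varepsilon(m_2)=\one$. Suppose that $k\geq3$ and that $m_2,\dots,m_{k-1}$ have been chosen. The right-hand side of \eqref{eq:Ainf} is a cycle of degree $k-3$, because the differential of the $\Ai$-operad squares to zero. Its image under $\varepsilon$ vanishes: for $k>3$ this holds for degree reasons, and for $k=3$ the image is
\[
m_2(\one,m_2(\one,\one))-m_2(m_2(\one,\one),\one)=\one-\one=0 .
\]
By Proposition \ref{prop:key} this cycle is a boundary, which defines $m_k$.
\end{proof}

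\subsection{The binary operation}

We recall the product of Gruher and Salvatore \cite[\S2]{GS08}, in the chain-level form used for loops in \cite{HW23}. Riegel showed that it agrees with his Morse-theoretic product \cite[Theorem 7.1]{Rie24}.

Let $N\subset X\times X$ be the set of pairs at distance less than $\delta$. Let $U$ be a cocycle representing the Thom class of the diagonal and vanishing on simplices that miss the diagonal. A chain in a space over $X\times X$ is \emph{small} if each of its simplices lies over $N$ or over the complement of the diagonal. Small chains compute homology.

For two fibrations $E_1,E_2$ with transitive lifting functions, the part of $E_1\times E_2$ over $N$ deformation retracts onto $E_1\times_XE_2$ by $r(a,b)=(a\cdot\eta,b)$. Here $\eta$ is the shortest unit-speed geodesic from $\pi(a)$ to $\pi(b)$. The Gysin map is given on small chains by
\[
\Delta_!(\zeta)=r_*(U\cap\zeta),
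\]
where $U\cap\zeta$ is obtained by applying $U\otimes1$ to the Alexander--Whitney diagonal of $\zeta$. We choose the sign of $U$ so that $\Delta_!([X]\times[X])=[X]$ when $E_1=E_2=X$. With the usual sign correction, the \emph{generalised Chas--Sullivan product} of $\alpha,\alpha'\in H_*(E)$ is
\[
\alpha\bullet\alpha'=(-1)^{n(n-|\alpha|)}\mu_*\Delta_!(\alpha\times\alpha').
\]

Write $\Psi=\psi_E$. Define $\widetilde\Psi\colon A(\Ft)\to C_*(E)$ by the same formula, with $\sigma(\gamma)$ in place of $a\cdot\gamma$. It is a chain map because $(\sigma\cdot\lambda)(\gamma)=\sigma(\lambda\cdot\gamma)$. It satisfies $\widetilde\Psi\rho=\Psi$, so it is a quasi-isomorphism.

\begin{prop}\label{prop:CS}
For every product cocycle, the two maps
\[
\widetilde\Psi\circ m_2\circ(\rho\otimes\rho),\quad
\mu_*\circ\Delta_!\circ\times\circ(\Psi\otimes\Psi)\colon\ A(F)^{\otimes2}\to C_*(E)
\]
are chain homotopic. In particular, $\widetilde\Psi$ identifies the product that $m_2$ induces on homology with $\bullet$.
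\end{prop}

\begin{proof}
We show that both maps come from cycles of $\Qm(2)$. The section $(\rho(a_1)\cdot\lambda_1)(\rho(a_2)\cdot\lambda_2)$ takes the value $(a_1\cdot\lambda_1\cdot\gamma)(a_2\cdot\lambda_2\cdot\gamma)$ at $\gamma$. So the first map is $(\psi\circ m_2)_E$.

For the second, form $\psi\times\psi$, whose coefficients are chains in the spaces $\Pa_{x_1\to X}\times\Pa_{x_2\to X}$. These chains are small by the choice of the $s_x$. Applying the Gysin map of the fibrations $\Pa_{x_j\to X}\to X$ gives
\[
\theta=\Delta_!(\psi\times\psi)\in\Qm(2)_n .
\]
The shuffle product is a map of coalgebras \cite[17.6]{EM66}. Hence $U\cap(\zeta\times\zeta')=(U\cap\zeta)\times\zeta'$ whenever $U$ is pulled back from the first factor. Now $U$ depends only on the endpoints of the paths, and $r$ only appends a geodesic. It follows that $\Delta_!$ commutes with the operations $-\circ_im_1$, so $\theta$ is a cycle. By transitivity, $\Delta_!$ also commutes with transport of chains of the fibres, so the second map is $\theta_E$.

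We have $\varepsilon(\psi\circ m_2)=\psi_X(\one)$ and $\varepsilon(\theta)=\Delta_!(\psi_X(\one)\times\psi_X(\one))$. Both represent $[X]$. By Proposition \ref{prop:key}, $\psi\circ m_2-\theta=Dh$ for some $h\in\Qm(2)$, and $h_E$ is the required homotopy. Since $\Psi$ has degree $n$, the Koszul sign in $\Psi\otimes\Psi$ is exactly the sign in the definition of $\bullet$.
\end{proof}

\section{Gradient trees}\label{sec:trees}

It remains to show that gradient trees provide a product cocycle.

\subsection{Moduli spaces}

For $k\geq2$, let $\T_k$ be the space of stable metric planar rooted trees with $k$ leaves. Allowing edges of infinite length compactifies it to the associahedron $\Tb_k$. The associahedra have orientations, with $\T_2$ a positive point, for which the boundary orientation of the face $\Tb_p\circ_i\Tb_q$ is
\[
\chi\,[\T_p][\T_q],\qquad\chi=(-1)^{i+q(p-i)};
\]
see \cite[Proposition 9.2.4]{LV12}.

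Perturbation data $\X$ assign to each tree time-dependent vector fields $\X_e$ on its edges, supported within distance $1$ of the vertices. They depend smoothly on the tree on each closed cell of $\Tb_k$, and on a broken tree they are the data of its pieces. Put $B_k(y)=W^s(y)\times\T_k$. Define $g_j\colon B_k(y)\to X$ by letting $g_j(a,T)$ be the result of flowing $a$ backwards along the fields $\xi+\X_e$, from time $1$ on the root of $T$ to time $-1$ on its $j$-th leaf. For $k=1$, let $B_1(y)$ be a small round sphere about $y$ in $W^s(y)$, and let $g_1$ be the inclusion. The space of perturbed gradient trees from $\ux$ to $y$ is
\[
\T(\ux;y)=\bigcap_jg_j^{-1}(W^u(x_j))\subset B_k(y).
\]
For $k=1$ this is $\mathcal L(x,y)$. The data are \emph{admissible} if $(g_1,\dots,g_k)$ is transverse to $\prod_jW^u(x_j)$ over each cell, for all $\ux$ and $y$.

\begin{thm}[{\cite[Lemma 2.13 and \S7]{Abo11}, \cite{Maz21}}]\label{thm:moduli}
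Admissible perturbation data exist. For generic such data, adding broken trees compactifies $\T(\ux;y)$ to a topological manifold with boundary $\Tb(\ux;y)$ of dimension $k-2+\|y\|-\|\ux\|$. Its boundary is the union of the faces $\Tb(\uw;y)\times\Tb(\uz;c)$, where $\ux=\uw\circ_i\uz$, $c=w_i$, and $\uw,\uz$ have lengths $p,q\geq1$.
\end{thm}

Follow a gradient tree from each leaf to the root. Parametrise these paths by flow time within distance $1$ of the vertices, and by the values of $f$ elsewhere. This gives continuous maps $\Gamma\colon\Tb(\ux;y)\to\Pa(\ux;y)$, which are the earlier maps $\Gamma$ for $k=1$ and send grafting to $\circ_i$. Hence
\[
\mu_\Phi(T)(\sigma_1,\dots,\sigma_k)=(\sigma_1\cdot\Gamma(T)_1)\cdots(\sigma_k\cdot\Gamma(T)_k)
\]
is a strict action of the operad of gradient trees on the spaces $\Ft_x$.

The following lemma is proved in Appendix \ref{app:or}.

\begin{lemma}\label{lem:or}
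The spaces $\Tb(\ux;y)$ have orientations, given by \eqref{eq:orL} for $k=1$, with the following properties. For $k\geq2$, the boundary orientation of the face $\T'\times\T''=\T(\uw;y)\times\T(\uz;c)$ is
\begin{equation}\label{eq:sign}
\chi\,(-1)^{\|\ux\|+\|y\|+(\|\uz\|+\|c\|)(\|\uw_{<i}\|+\dim\T')}\,[\T'][\T''] .
\end{equation}
If $x_1,x_2,y$ are maxima, then every point of $\T(x_1,x_2;y)$ is positive.
\end{lemma}

\subsection{The main theorem}

\begin{prop}\label{prop:trees}
There are fundamental chains $t_{\ux,y}$ of $\Tb(\ux;y)$ such that the elements $m_k=\sum_{\ux,y}e_{\ux,y}\otimes\Gamma_*t_{\ux,y}$ form a product cocycle.
\end{prop}

\begin{proof}
Consider the operad defined like $(\Op,\partial)$, with $\Tb(\ux;y)$ in place of $\Pa(\ux;y)$. We look for elements $t_k=\sum e_{\ux,y}\otimes t_{\ux,y}$ with $t_{x,y}=s_{x,y}$ and
\begin{equation}\label{eq:tk}
\partial t_k=\sum_{\substack{p+q=k+1\\ p,q\geq1}}\ \sum_{i=1}^p(-1)^{i+q(p-i)}t_p\circ_it_q .
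\end{equation}
For $k=1$ this is \eqref{eq:sxy}. For $k\geq2$, formula \eqref{eq:comp} shows that the coefficient of $e_{\ux,y}$ in \eqref{eq:tk} prescribes $\partial t_{\ux,y}$ to be the sum of the chains $t_{\uw,y}\times t_{\uz,c}$, with exactly the signs \eqref{eq:sign}.

We argue by induction on $k$, and for fixed $k$ on $\|y\|-\|\ux\|$. All chains in the prescribed boundary are then known. It is a cycle, since \eqref{eq:tk} is Stasheff's formula with unary terms included, for which $\partial^2=0$ holds formally. By Lemma \ref{lem:or} it has local degree $1$ on every open face. So Lemma \ref{lem:fund} provides $t_{\ux,y}$.

Apply $\Gamma_*$ to \eqref{eq:tk} and move the terms with $p=1$ or $q=1$ to the left. The result is \eqref{eq:Ainf}.

Finally, let $y$ be a maximum. Then $B_2(y)$ is a single point, and by transversality $g_1$ and $g_2$ send it into unstable manifolds of maxima. So there is exactly one binary tree from a pair of maxima to $y$, and it is positive. Thus $\varepsilon(m_2)=\one$.
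\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:strict} provides $\Ft$ and $\rho$, and $\widetilde\Psi$ is a quasi-isomorphism from $A(\Ft)\cong\Sigma^{-n}C_*(X,C_*(\Ft))$ to $C_*(E)$ of degree $n$. Every product cocycle makes $A(\Ft)$ an $\Ai$-algebra, and its binary operation models the generalised Chas--Sullivan product by Proposition \ref{prop:CS}. The cocycle of Proposition \ref{prop:exist} gives (i). For the cocycle of Proposition \ref{prop:trees}, formula \eqref{eq:action} is the formula in (ii).
\end{proof}

\subsection{Examples}

\begin{ex}
Suppose that $\Phi$ preserves products. Then $F$ is itself multiplicative and $\rho$ preserves products. The operations are thus defined on $A(F)$ by the same formula, and $\rho$ is a strict quasi-isomorphism of $\Ai$-algebras. In this case the fibres need not be replaced.
\end{ex}

\begin{ex}\label{ex:loops}
In general, $\rho\colon A(F)\to A(\Ft)$ is a quasi-isomorphism of free complexes that are bounded below, hence a chain homotopy equivalence. An $\Ai$-structure transfers along such an equivalence, which then extends to an $\Ai$-morphism \cite{Mar06}. So $A(F)$ is an $\Ai$-algebra inducing $\bullet$. For the space of free Moore loops, with concatenation as $\mu$ and $\Phi(a,\gamma)=\gamma^{-1}\cdot a\cdot\gamma$, this is Corollary \ref{cor:B}.
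\end{ex}

\appendix
\section{Orientations of the moduli spaces}\label{app:or}

In this appendix we prove Lemma \ref{lem:or}.

\subsection{The orientation rule}

Give $B_k(y)$ the orientation $\omega_{y,k}$ defined by
\[
\omega_{y,k}=o_y[\T_k]\quad(k\geq2),\qquad\omega_{y,1}\,(-\xi)=o_y .
\]
The orientation $o_x$ of $W^s(x)$ coorients $W^u(x)$. Pulling back these coorientations by the maps $g_j$, we orient $\T(\ux;y)$ by
\begin{equation}\label{eq:rule}
\omega_{y,k}=o_{\ux}\,[\T(\ux;y)],\qquad o_{\ux}=o_{x_k}\cdots o_{x_1}.
\end{equation}
This rule applies over each top cell of $\T_k$. The parts over two adjacent cells induce opposite orientations on their common wall, because the cells do. So we obtain an orientation of $\Tb(\ux;y)$. For $k=1$ it is \eqref{eq:orL}. For $k=2$ and maxima $x_1,x_2,y$, every factor in \eqref{eq:rule} is positive.

\subsection{Breaking an edge}

Let $k\geq2$. It suffices to check \eqref{eq:sign} at points of the open face $\T'\times\T''$ whose underlying trees lie in top cells, since these are dense. Fix such a point. Let $B'=g_i^{-1}(W^u(c))\subset B_p(y)$, and orient it by $\omega_{y,p}=\omega'o_c$.

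\medskip\noindent\emph{Step 1: a collar.}
Take a Morse chart $(u,v)$ at $c$ with $W^u(c)=\{v=0\}$ and $W^s(c)=\{u=0\}$. The backward flow for time $\ell$ is $(u,v)\mapsto(\tau u,v/\tau)$, where $\tau=\tau(\ell)$ decreases to $0$ as $\ell\to\infty$. The two trees determine a point of $W^u(c)$ and a point of $W^s(c)$. After flowing for a fixed time, which preserves all orientations and coorientations, we may assume that both lie in the chart.

By transversality, $B_p(y)$ has local coordinates $(b,v)$, with $b\in B'$, in which $g_i(b,v)=(u(b,v),v)$. The backward flow for time $\ell$ takes $g_i(b,\tau v)$ to
\begin{equation}\label{eq:limit}
(\tau\,u(b,\tau v),\,v),
\end{equation}
and this converges in $C^1$ to $(0,v)\in W^s(c)$. Accordingly, we parametrise an open part of $B_k(y)$ by triples $(\ell,b,b'')\in\R\times B'\times B_q(c)$, with $\ell$ large, as follows.
\begin{enumerate}
\item[(a)] If $p,q\geq2$ and $b''=(v,T'')$, take $(b,\tau v)\in B_p(y)$ and graft $T''$ onto its $i$-th leaf, along an edge of length $\ell$ plus a constant.
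\item[(b)] If $p=1$ and $b''=(v,T'')$, flow the point $(b,\tau v)\in B_1(y)$ backwards for time $\ell$ plus a constant, and pair it with $T''$.
\item[(c)] If $q=1$ and $b''=v\in B_1(c)$, take the point $(b,\tau v)\in B_k(y)$.
\end{enumerate}
In case (a) the perturbations, and with them the coordinates $(b,v)$, may depend on $\ell$ and $T''$. They converge in $C^1$ to the data of the two pieces, so \eqref{eq:limit} keeps its limit. In case (c) we compose $g_i$ with the backward flow for time $\ell$, which preserves $W^u(x_i)$ and its coorientation.

In all three cases, the maps that cut $\T(\ux;y)$ out of the slice $\{\ell\}\times B'\times B_q(c)$ converge in $C^1$ to the maps that cut out $\T'\times\T''$ transversely. By the implicit function theorem, the solutions for large $\ell$ form a collar of the face near our point. Its outward direction $\nu$ is that of increasing $\ell$.

\medskip\noindent\emph{Step 2: the ambient orientation.}
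We claim that in these coordinates
\begin{equation}\label{eq:ambient}
\omega_{y,k}=\chi\,(-1)^{\|y\|}\,\nu\,\omega'\,\omega_{c,q}.
\end{equation}
The rescaling $v\mapsto\tau v$ preserves orientations. In case (a) we have $[\T_k]=\chi\,\nu[\T_p][\T_q]$, so
\[
\omega_{y,k}=\chi(-1)^{\|y\|}\nu\,\omega_{y,p}[\T_q]=\chi(-1)^{\|y\|}\nu\,\omega'o_c[\T_q].
\]
In case (b) we have $\chi=-1$ and $\nu=-\xi$, so
\[
\omega_{y,k}=\omega_{y,1}\,\nu\,[\T_k]=-(-1)^{\|y\|}\nu\,\omega'o_c[\T_k].
\]
In case (c) we have $\chi=(-1)^k$. Here $\nu$ points radially inwards in the coordinate $v$, while $-\xi$ points outwards. Since $\dim B_k(y)=\|y\|+k-2$, we get
\[
\omega_{y,k}=\omega'o_c=-\,\omega'\omega_{c,1}\,\nu=(-1)^{k+\|y\|}\nu\,\omega'\omega_{c,1}.
\]
This proves \eqref{eq:ambient}.

\medskip\noindent\emph{Step 3: cutting out the face.}
Write $o_{\uw}=o_>\,o_c\,o_<$, so that $o_{\ux}=o_>\,o_{\uz}\,o_<$, and put $h=\|\uw_{<i}\|+\dim\T'$. Rule \eqref{eq:rule} gives
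\[
\omega'=(-1)^{\|c\|h}\,o_>\,o_<\,[\T'],\qquad\omega_{c,q}=o_{\uz}\,[\T''].
\]
Hence $\omega'\omega_{c,q}=(-1)^{(\|c\|+\|\uz\|)h}o_{\ux}[\T'][\T'']$. Substituting this in \eqref{eq:ambient} and moving $\nu$ past $o_{\ux}$, we obtain
\[
o_{\ux}\,[\T(\ux;y)]=\chi\,(-1)^{\|\ux\|+\|y\|+(\|c\|+\|\uz\|)h}\,o_{\ux}\,\nu\,[\T'][\T''].
\]
This is \eqref{eq:sign}, and Lemma \ref{lem:or} is proved. \qed

\begin{thebibliography}{BDHO25}

\bibitem[Abo11]{Abo11} M.~Abouzaid, \emph{A topological model for the Fukaya categories of plumbings}, J. Differential Geom. 87 (2011), 1--80.

\bibitem[AD14]{AD14} M.~Audin and M.~Damian, \emph{Morse theory and Floer homology}, Universitext, Springer, 2014.

\bibitem[BC07]{BC07} J.-F.~Barraud and O.~Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007), 657--722.

\bibitem[BDHO25]{BDHO25} J.-F.~Barraud, M.~Damian, V.~Humili\`ere and A.~Oancea, \emph{Morse homology with differential graded coefficients}, Birkh\"auser, 2025; arXiv:2308.06104.

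\bibitem[CS99]{CS99} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[CR26]{CR26} J.~Clivio and R.~Riegel, \emph{An $\Ai$-algebra structure for enriched Morse complexes}, arXiv:2611.25890.

\bibitem[EM53]{EM53} S.~Eilenberg and S.~Mac~Lane, \emph{Acyclic models}, Amer. J. Math. 75 (1953), 189--199.

\bibitem[EM66]{EM66} S.~Eilenberg and J.~C.~Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. 40 (1966), 199--236.

\bibitem[FT09]{FT09} Y.~F\'elix and J.-C.~Thomas, \emph{String topology on Gorenstein spaces}, Math. Ann. 345 (2009), 417--452.

\bibitem[GS08]{GS08} K.~Gruher and P.~Salvatore, \emph{Generalized string topology operations}, Proc. Lond. Math. Soc. 96 (2008), 78--106.

\bibitem[HW23]{HW23} N.~Hingston and N.~Wahl, \emph{Product and coproduct in string topology}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[Kle06]{Kle06} J.~R.~Klein, \emph{Fiber products, Poincar\'e duality and $A_\infty$-ring spectra}, Proc. Amer. Math. Soc. 134 (2006), 1825--1833.

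\bibitem[LV12]{LV12} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Mal11]{Mal11} E.~J.~Malm, \emph{String topology and the based loop space}, arXiv:1103.6198.

\bibitem[Mar06]{Mar06} M.~Markl, \emph{Transferring $A_\infty$ (strongly homotopy associative) structures}, Rend. Circ. Mat. Palermo (2) Suppl. 79 (2006), 139--151.

\bibitem[Maz21]{Maz21} T.~Mazuir, \emph{Higher algebra of $A_\infty$ and $\Omega BAs$-algebras in Morse theory I}, arXiv:2102.06654.

\bibitem[Mes16]{Mes16} S.~Mescher, \emph{Perturbed gradient flow trees and $A_\infty$-algebra structures on Morse cochain complexes}, arXiv:1611.07916.

\bibitem[Mil10]{Mil10} M.~Miller, \emph{Homotopy algebra structures on twisted tensor products and string topology operations}, arXiv:1006.2781.

\bibitem[Rie24]{Rie24} R.~Riegel, \emph{A chain-level model for Chas--Sullivan products in Morse homology with differential graded coefficients}, arXiv:2412.18264.

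\end{thebibliography}

\end{document}
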